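# The semicenter of biparabolic subalgebras and Joseph's polynomiality conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak q$ be a biparabolic (seaweed) subalgebra of a simple Lie algebra $\mathfrak g$ over an algebraically closed field of characteristic zero. We determine the semicenter $Sz(U(\mathfrak q))$ for every such $\mathfrak q$ in types $B$ and $D$. It is finitely generated, with explicit generators, and a Euclidean algorithm on the two compositions defining $\mathfrak q$ decides whether it is a polynomial algebra. Together with Joseph's theorem in types $A$ and $C$, this settles the polynomiality problem for all biparabolic subalgebras of classical Lie algebras. We also give counterexamples in types $F_4$ and $E_6$, and conclude that Joseph's polynomiality conjecture holds for $\mathfrak g$ exactly when $\mathfrak g$ has type $A_n$, $C_n$, $B_3$, $B_4$, $B_5$, $D_4$, $D_5$ or $G_2$.

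## 1. INTRODUCTION

Let $\mathfrak q$ be a finite dimensional Lie algebra over an algebraically closed field $k$ of characteristic zero. The semi-invariants of the enveloping algebra span the semicenter $Sz(U(\mathfrak q))$. Those of the symmetric algebra span the Poisson semicenter $Sy(\mathfrak q)$, and the two algebras are isomorphic [RV]. Ooms [O1] proved that they are polynomial algebras whenever $\mathfrak q$ can be extended by a torus to a Frobenius Lie algebra.

Beyond that case, the main test class consists of the biparabolic subalgebras $\mathfrak q=\mathfrak p_1\cap\mathfrak p_2$ of a simple Lie algebra $\mathfrak g$, where $\mathfrak p_1,\mathfrak p_2$ are parabolic and $\mathfrak p_1+\mathfrak p_2=\mathfrak g$. Fauquant-Millet and Joseph [FJ2], [J] enclosed $Sy(\mathfrak q)$ between two polynomial algebras. These bounds coincide in types $A$ and $C$, and Joseph conjectured that $Sy(\mathfrak q)$ is always polynomial. Yakimova [Y] found a counterexample in type $E_8$. In types $B$ and $D$ the bounds often differ. There polynomiality was obtained for maximal parabolic subalgebras [FL], for some further families of parabolic subalgebras [F], and, by Heckenberger's computer calculations, for the parabolic subalgebras of $B_n$ with $n\le4$ (see [FL]). Even finite generation was left open [F, Section 2].

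Our main result, Theorem 5.2, describes $Sy(\mathfrak q)$ for every biparabolic subalgebra of $\mathfrak{so}_N$. Apart from a family in type $D$, for which $Sy(\mathfrak q)$ turns out to be polynomial, $\mathfrak q$ is given by two compositions. Three rewriting rules turn these into a single composition with some marked parts, the *core* of $\mathfrak q$. We obtain a finite set of generators of $Sy(\mathfrak q)$ and show that polynomiality fails precisely when the core contains one of two patterns. For instance, $\mathfrak{so}_{13}$ has a 30-dimensional biparabolic subalgebra whose semicenter is the coordinate ring of the Plücker quadric.

Without the marks, the rules are those by which Panyushev [P] computed the index, using the method of Raïs [R]. By themselves they only control a localization of $Sy(\mathfrak q)$. The key point of section 3 is that each discarded divisor can be recorded as a perturbation of rank one and carried through all later steps. Section 4 evaluates the resulting valuations on explicit determinants, which are related to those of [DLNT] in type $A$. The role of parity in generic stabilizers of orthogonal parabolic subalgebras is known from [DKT]. Section 5 contains the main theorem and section 6 gives examples. Section 7 uses the Heisenberg reduction of [PPY] and [Y] to complete the list of simple Lie algebras that satisfy Joseph's conjecture. We do not classify the individual polynomial cases inside $F_4$, $E_6$, $E_7$ and $E_8$.

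## 2. PRELIMINARIES AND GENERAL RESULTS

**(i) The semicenter**

We regard $Sy(\mathfrak q)$ as an algebra of functions on $\mathfrak q^*$.

**THEOREM 2.1.** ([FJ1, 3.2], [FJ3, 2.5]; see also [FL, Section 2].) Let $\mathfrak p$ be the parabolic subalgebra of a semisimple Lie algebra given by a subset $\pi'$ of the set $\pi$ of simple roots. Let $w_0,w_0'$ be the longest Weyl group elements for $\pi,\pi'$. Then $\operatorname{trdeg}Sy(\mathfrak p)$ is the number of classes of the equivalence relation on $\pi$ generated by $-w_0\alpha\sim-w_0'\alpha$, $\alpha\in\pi'$.

These classes are the $\langle ij\rangle$-orbits of the papers cited.

**LEMMA 2.2.** Let $f_1,\dots,f_r$ be semi-invariants, where $r=\operatorname{trdeg}Sy(\mathfrak q)$. Let $p$ be a product of some of them and $U\subset\mathbb A^r$ the corresponding open set $p\ne0$. Suppose that, for every field $k'\supset k$, each $k'$-point of $U$ outside a fixed closed set of codimension at least 2 is the value of $f=(f_i)$ at a $k'$-point of $\mathfrak q^*$. Then the $f_i$ are algebraically independent and $Sy(\mathfrak q)[p^{-1}]=k[f_1,\dots,f_r,p^{-1}]$.

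**PROOF.** Apply the hypothesis to the generic point. This shows that the $f_i$ are independent, and gives a retraction of the algebra $k(f)\,S(\mathfrak q)$ onto $k(f)$. Any $g\in Sy(\mathfrak q)$ is algebraic over $k(f)$, so $k(f)[g]$ is a field which retracts onto $k(f)$. Hence $g=P(f)/Q(f)$ with $P,Q$ coprime. If $Q$ had a zero in $U$, some value of $f$ would satisfy $Q=0\ne P$, which is impossible. $\square$

**(ii) Degree functions and Rees algebras**

A *degree function* on a $k$-domain $A$ is the negative of an integer valued valuation that is trivial on $k$. Degree functions $\nu_1,\dots,\nu_r$ define the *Rees algebra*
$$\mathcal R(A;\nu_1,\dots,\nu_r)=\bigoplus_{l\in\mathbb Z^r}\{f\in A\mid \nu_i(f)\le l_i\text{ for all }i\}\;T_1^{l_1}\cdots T_r^{l_r}.$$
For $f\ne0$ put $\hat f=f\prod T_i^{\nu_i(f)}$. Two kinds of degree functions will occur.

1. The pole order $\nu$ along an irreducible polynomial $p$. The *initial form* of $f$ is the restriction of $p^{\nu(f)}f$ to $p=0$.
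2. For an irreducible cone $\mathcal C\subset\mathfrak q^*$, the degree $\deg_{\mathcal C}f$ of $f(X+\lambda\mu)$ in $\lambda$, for general $X\in\mathfrak q^*$ and $\mu\in\mathcal C$. The *initial form* is the leading coefficient.

A degree function is *monomial* in a system of coordinates if the degree of each polynomial is the largest degree of its monomials. This holds if the initial forms of the coordinates, other than $p$ itself, are algebraically independent. It remains true when we add to one coordinate a polynomial of no greater degree in the others.

Suppose $A=A'[f_1,\dots,f_t]$ and each $\nu_i$ is monomial in the $f_j$ together with some coordinates of $A'$. Then the Rees algebra of $A$ is the polynomial ring in the $\hat f_j$ over that of $A'$.

A finitely generated positively graded algebra $R$ is polynomial if and only if it is regular. So $R$ is polynomial if it is a tensor factor of a polynomial algebra, or if $R[T^{\pm1}]$ is a localization of one at a single element.

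**LEMMA 2.3.** Let $A$ be a positively graded polynomial algebra in which the spaces $\{\nu_i\le l\}$ are graded. Suppose that the resulting $\mathbb Z^{r+1}$-grading of $\mathcal R=\mathcal R(A;\nu_1,\dots,\nu_r)$ refines a positive grading. Then $\mathcal R$ is polynomial if and only if all $\nu_i$ are monomial in one system of homogeneous coordinates of $A$.

**PROOF.** Sufficiency was just noted. If $\mathcal R$ is polynomial, it has multihomogeneous free generators. Those of $A$-degree zero generate $k[T_1,\dots,T_r]$, so we may take them to be the $T_i$. The others have the form $f_jT^{l_j}$, and the $f_j$ are coordinates of $A$. Expanding $\hat f$ in these generators shows that every monomial of $f$ in the $f_j$ has $\nu_i$-degree at most $\nu_i(f)$. $\square$

**(iii) Abelian ideals**

The next lemma is the usual form of the reduction in [R].

**LEMMA 2.4.** Let $H$ be a connected linear algebraic group, $\mathfrak a$ an $H$-module and $\mathfrak q=\mathfrak h\ltimes\mathfrak a$. Let $M\in\mathfrak a^*$ have an open orbit $O$ and a connected stabilizer $H_M$, with Lie algebra $\mathfrak q'$. For each semi-invariant $f$ of $\mathfrak q$ we have $f(X,M)=f'(X|_{\mathfrak q'})$ with $f'\in Sy(\mathfrak q')$.

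1. If $\mathfrak a^*\setminus O$ contains no hypersurface, then $f\mapsto f'$ is an isomorphism.
2. If it contains exactly one, $\Delta=0$, then $f\mapsto f'$ maps each weight space of $Sy(\mathfrak q)[\Delta^{-1}]$ bijectively onto the corresponding weight space of $Sy(\mathfrak q')$. Restriction of characters from $H$ to $H_M$ is surjective, and its kernel is generated by the weight of $\Delta$.

**PROOF.** The orbits of $\exp\mathfrak a$ in $\mathfrak h^*\times\{M\}$ are the cosets of $\mathfrak q'^\perp$. So semi-invariants of weight $\chi$ on $\mathfrak h^*\times O$ correspond to semi-invariants of $\mathfrak q'$ of weight $\chi|_{H_M}$. Now use the standard exact sequence for character groups
$$0\to k[O]^\times/k^\times\to X^*(H)\to X^*(H_M)\to\operatorname{Pic}O=0.\qquad\square$$

**(iv) Biparabolic subalgebras of $\mathfrak{so}_N$**

Let $V=k^N$ with $(e_i,e_j)=\delta_{i+j,N+1}$, and $n=\lfloor N/2\rfloor$. Put $V_d=\langle e_1,\dots,e_d\rangle$ and $V^d=\langle e_{d+1},\dots,e_N\rangle$. Let $a,b$ be compositions, possibly empty, with sums $|a|,|b|\le n$. Define $\mathfrak q_N(a|b)$ as the stabilizer in $\mathfrak{so}(V)$ of the $V_d$ with $d$ a partial sum of $a$ and of the $V^d$ with $d$ a partial sum of $b$. Each part defines a module $V_{d'}/V_d$ or $V^d/V^{d'}$, called its *block*. A common partial sum of $a$ and $b$ is a *cut*. At a cut the Lie algebra splits as a direct sum.

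Up to isomorphism this gives all biparabolic subalgebras of $\mathfrak{so}_N$ except the *crossing* ones in type $D$ (cf. [PY]). For these, one of the two defining sets of simple roots contains $\alpha_{n-1}$ but not $\alpha_n$, and the other contains $\alpha_n$ but not $\alpha_{n-1}$.

## 3. REDUCTION TO THE CORE

**DEFINITION.** Start from $(a|b)$ with no part marked, and put $m=N-2\max(|a|,|b|)$. As long as $a$ and $b$ are nonempty, interchange them if necessary so that $a_1\le b_1$. Move any mark on $b_1$ to $a_1$, and apply the appropriate rule. Parts keep their marks.

- **(R0)** If $a_1=b_1$, delete both parts.
- **(R1)** If $c=b_1-2a_1\ge0$, pass to $(a_2,\dots\,|\,c,a_1,b_2,\dots)$, omitting $c$ if it is zero. Mark $a_1$ if $c$ is zero or a partial sum of $(a_2,\dots)$.
- **(R2)** If $a_1<b_1<2a_1$, pass to $(2a_1-b_1,a_2,\dots\,|\,a_1,b_2,\dots)$.

When one composition is empty, the other is the *core*. If $m=0$ and the core ends with a part 1, delete that part and put $m=2$. This does not change the parabolic subalgebra defined by the core.

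For a block $E$ of $\mathfrak q=\mathfrak q_N(a|b)$ and $v\in E$, $\phi\in E^*$, define $\mu(v,\phi)\in\mathfrak q^*$ by $\xi\mapsto\phi(\xi v)$. The *loop* with end $E$ is the cone $\{\mu(v,\phi)\mid\phi(v)=0\}$. If two blocks $E,E'$ are separated by a cut, the *link* with ends $E,E'$ is the cone
$$\{\mu(v,\phi)+\mu(v',\phi')\mid\phi(v)+\phi'(v')=0\}.$$
These cones are irreducible and stable under the adjoint group. For a finite family $\mathcal F$ of loops and links put
$$\mathcal R(\mathfrak q,\mathcal F)=\mathcal R(Sy(\mathfrak q);\deg_{\mathcal C},\ \mathcal C\in\mathcal F).$$

**LEMMA 3.1.** Let $a_1<b_1$, with blocks $D$ and $E$. Moving an end of a member of $\mathcal F$ from $E$ to $D$ does not change $\mathcal R(\mathfrak q,\mathcal F)$ up to isomorphism.

**PROOF.** The element $h=\operatorname{diag}(1,0,\dots,0,-1)$ gives a grading $\mathfrak q=\mathfrak q_{-1}\oplus\mathfrak q_0\oplus\mathfrak q_1$. Here $\mathfrak q_1^*$ is spanned by the $\mu(e_j,e_1^*)$ with $2\le j\le b_1$, and $\mathfrak q_{-1}^*$ by the $\mu(e_1,e_j^*)$ with $2\le j\le a_1$.

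A general $\phi\in E^*$ is conjugate to $e_1^*$, and a general $v\in D$ is conjugate to $e_1$. On semi-invariants, the old and new degree functions are therefore those of the cones $\mathfrak q_1^*+\mathcal C_0$ and $\mathfrak q_{-1}^*+\mathcal C_0$. Here $\mathcal C_0\subset\mathfrak q_0^*$ is zero for a loop, and consists of the elements $\mu(v',\phi')-\phi'(v')\mu(e_1,e_1^*)$ for a link.

Write a semi-invariant of weight $\chi$ as $\sum f_{ij}$, where $f_{ij}$ has degree $i$ in $\mathfrak q_1$ and degree $j$ in $\mathfrak q_{-1}$. Its two degrees are $\max(i+\deg_{\mathcal C_0}f_{ij})$ and $\max(j+\deg_{\mathcal C_0}f_{ij})$. Since $i-j=\chi(h)$, they differ by $\chi(h)$. So $fT^l\mapsto fT^{l-\chi(h)}$ is the required isomorphism. $\square$

**LEMMA 3.2.** Let $E$ be the block of a part of $b$ in $\bar{\mathfrak q}=\mathfrak q_N(a|b)$. Let $D\neq0$ be a vector space with $c=\dim E-\dim D\ge0$, and put
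$$\mathfrak q=(\mathfrak{gl}(D)\oplus\bar{\mathfrak q})\ltimes\operatorname{Hom}(E,D).$$
Let $\mathfrak q'$ be obtained from $\bar{\mathfrak q}$ by splitting that part into $(c,\dim D)$, with blocks $E',E''$. Then $Sy(\mathfrak q)\cong\mathcal R(\mathfrak q',\mathcal F)$, where $\mathcal F$ consists of the loop at $E''$ if $c=0$, consists of the link between $E'$ and $E''$ if $c>0$ and the new partial sum is a cut, and is empty otherwise.

**PROOF.** Write $E=E'\oplus E''$ using the standard basis, and identify $D$ with $E''$. Apply Lemma 2.4 to the inclusion $M\in\operatorname{Hom}(D,E)$. Its stabilizer is the connected biparabolic group with Lie algebra $\mathfrak q'$.

The group of $\bar{\mathfrak q}$ acts on $E$ as the stabilizer of the flag $0=E_0\subset E_1\subset\cdots$ induced by $a$. The orbit of $M$ consists of the maps for which every $D\to E/E_j$ has maximal rank. Its complement contains a hypersurface exactly when some $E_j$ equals $E'$. If there is none, we are done. Otherwise the hypersurface is given by $\Delta=\det(D\to E/E')$, and $\bar{\mathfrak q}=\mathfrak q'\ltimes\operatorname{Hom}(E'',E')$.

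Take $w\in E'$, $e\in E''$ and $\phi\in E''^*$ with $\phi(e)=1$. Put
$$g_\epsilon=1+(\epsilon-1)e\otimes\phi,\qquad M_\epsilon=g_\epsilon+w\otimes\phi=(1+\epsilon^{-1}w\otimes\phi)\,M\,g_\epsilon .$$
Then $\Delta(M_\epsilon)=\epsilon$. Every map for which $D\to E/E'$ has corank one is conjugate to such an $M_0$. So for a semi-invariant $f$, the order $\operatorname{ord}_\Delta f$ is the order in $\epsilon$ of $f(X,M_\epsilon)$ for general data.

Conjugating $M_\epsilon$ back to $M$ gives $f(X,M_\epsilon)=\epsilon^{l}f'(X'_\epsilon)$, where $l$ depends only on the weight of $f$, additively. Write $X=(X_D,X',Z)$ with $X_D\in\mathfrak{gl}(D)$, $X'\in\mathfrak q'^*$ and $Z\in\operatorname{Hom}(E',E'')$. For $\xi\in\mathfrak q'$,
$$X'_\epsilon(\xi)=X'(\xi)+\operatorname{tr}\big(g_\epsilon X_Dg_\epsilon^{-1}\,\xi|_{E''}\big)+\epsilon^{-1}\big(\phi(\xi Zw)-\phi(Z\xi w)\big).$$
This has a simple pole, with residue $\mu(g_0X_De+Zw,\phi)+\mu(w,-\phi Z)$. The residue is a general point of the loop or link $\mathcal C$ in the statement, and it does not involve $X'$. Hence
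$$\operatorname{ord}_\Delta f=l-\deg_{\mathcal C}f'.$$
Since $l=1$ for $f=\Delta$, Lemma 2.4 shows that $f\mapsto f'T^l$ is the required isomorphism. $\square$

**THEOREM 3.3.** Let $\mathfrak q=\mathfrak q_N(a|b)$. Then $Sy(\mathfrak q)\cong\mathcal R(\mathfrak q^0,\mathcal F)$, where
$$\mathfrak q^0=\mathfrak{gl}_{n_1}\oplus\dots\oplus\mathfrak{gl}_{n_t}\oplus\mathfrak p$$
and $\mathfrak p$ is the orthogonal parabolic subalgebra given by the core and $m$. A part of the core is marked exactly when its block is an end of a member of $\mathcal F$. The links in $\mathcal F$ form a forest whose vertices are the displayed summands.

If $\mathfrak q$ is crossing, the same holds for $\mathfrak q\oplus k$, with $\mathfrak p=0$.

**PROOF.** Start with the empty family. We check that each step preserves the Rees algebra.

The automorphism $\xi\mapsto-\xi^{\mathsf T}$ interchanges $a$ and $b$ and preserves loops and links. Rule (R0) splits off a summand $\mathfrak{gl}_{a_1}$. We keep such summands, together with the ends attached to them; they do not affect the proofs of the two lemmas.

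If $a_1<b_1$, Lemma 3.1 frees the first block of $b$ from all ends. Let $D$ be the first block of $a$. Then
$$\mathfrak q=(\mathfrak{gl}(D)\oplus\bar{\mathfrak q})\ltimes\operatorname{Hom}(E,D),\qquad\bar{\mathfrak q}=\mathfrak q_{N-2a_1}(a_2,\dots|\,b_1-a_1,b_2,\dots),$$
where $E$ is the block of $b_1-a_1$. Lemma 3.2 gives (R1). If $\dim D>\dim E$, the surjections $D\to E$ form an orbit whose complement has codimension at least 2. The stabilizer of one of them is the biparabolic group in (R2), so Lemma 2.4 gives that rule.

In both cases the abelian ideal acts trivially on every block that carries an end, and that block restricts to the corresponding block of $\mathfrak q'$. So each old cone $\mathcal C$ restricts to a loop or link $\mathcal C'$, and $\deg_{\mathcal C}f=\deg_{\mathcal C'}f'$. The left end of a new link lies to the left of a cut, so it ends up in a $\mathfrak{gl}$ summand. This proves the assertion on marks.

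Cuts persist, and ends never move across them. Each link is created together with a cut separating its ends, and no later link crosses that cut. In a cycle of links, the oldest one would thus be the only one to cross its cut. So there is no cycle.

Finally let $\mathfrak q$ be crossing. Its intersection with the standard Levi subalgebra $\mathfrak{gl}_n$ is a biparabolic subalgebra $\bar{\mathfrak q}$, and we may assume that its composition $b$ ends with $(b',1)$. The remaining root vectors have roots $\varepsilon_i+\varepsilon_n$, with $i$ in the part $b'$. They span an abelian ideal, which as a module is the block $E$ of $b'$ twisted by a character. The center of $\mathfrak{gl}_n$ acts on it by nonzero scalars, so $\mathfrak q\oplus k\cong(\mathfrak{gl}_1\oplus\bar{\mathfrak q})\ltimes E$. Minus the transposition in the antidiagonal of $\mathfrak{gl}_n$ reverses the compositions and dualizes the blocks. Lemma 3.2 then applies with $\dim D=1$. It leads to a pair of compositions of $n$, to which we apply the rules as before. $\square$

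## 4. THE SEMI-INVARIANTS OF THE CORE

Let $\mathfrak p\subset\mathfrak{so}(V)$ be given by the core $(a_1,\dots,a_s)$, with partial sums $0=d_0<\dots<d_s=d$. Put $F_i=V_{d_i}$, $F=F_s$ and $V=F\oplus W\oplus F^*$, so that $\dim W=m$. If a last part 1 was deleted, its block is an isotropic line of $W$, called the *extra block*.

Part $i$ is *even* if $d_{i-1}$ and $d_i$ are both even. The core is *special* if $m=0$, part $s$ is even and $a_s\ge4$.

**(i) Generators of a localization**

Identify $\mathfrak p^*$ with $\mathfrak{so}(V)/\mathfrak n$ by the form $\frac12\operatorname{tr}$, where $\mathfrak n$ is the nilradical of $\mathfrak p$. For $X\in\mathfrak{so}(V)$ put $B(v,w)=(Xv,w)$, $\omega=B|_F$ and $Y=B|_W$. Let $L:F\to F$ and $\beta:F\to W$ be the components of $X|_F$. The data $\omega,L,\beta,Y$ are independent. On $F$ define
$$\sigma(v,w)=(Xv,Xw)=(\beta v,\beta w)+\omega(v,Lw)+\omega(w,Lv).\tag{1}$$
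As $L$ varies, $\sigma$ runs through all symmetric forms that agree with $(\beta\cdot,\beta\cdot)$ on $\ker\omega$.

Let $S_i=\{v\in F_i\mid\omega(v,F_{i-1})=0\}$, and let $K_i$ be the kernel of $\omega|_{S_i}$. Since $\mathfrak nF_i\subset F_{i-1}$ and $\mathfrak nF^\perp\subset F$, the forms $\sigma|_{S_i}$ and $B|_{F^\perp}$ depend only on $X$ modulo $\mathfrak n$. Put
$$\Phi_i(t)=\det\begin{pmatrix}(\sigma+t\omega)|_{F_i\times F_i}&\omega|_{F_i\times F_{i-1}}\\ \omega|_{F_{i-1}\times F_i}&0\end{pmatrix},\qquad\Psi(t)=\det\big(B+t(\ ,\ )\big)\big|_{F^\perp},$$
using an orthonormal basis of $W$. If $F_i=S_i\oplus C$ with $\dim C=d_{i-1}$, then in an adapted basis of determinant one
$$\Phi_i(t)=(\det\omega|_{C\times F_{i-1}})^2\,\det(\sigma+t\omega)|_{S_i}.\tag{2}$$
So the coefficients of $\Phi_i$ and $\Psi$ are semi-invariants of $\mathfrak p$.

If $d_i$ is even, let $p_i=\operatorname{Pf}(\omega|_{F_i})$, with $p_0=1$. If $d_i$ is odd, let $v_i\in F_i$ be the vector of signed sub-Pfaffians of $\omega|_{F_i}$. It lies in the kernel of that form.

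A general $\omega$ is conjugate under the triangular group to the *standard form* $e_1^*\wedge e_2^*+e_3^*\wedge e_4^*+\cdots$. For this form $p_i=1$ and $v_i=e_{d_i}$. The space $S_i$ is spanned by the $e_j$ with $d_{i-1}<j\le d_i$, except that $e_{d_{i-1}+1}$ is replaced by $v_{i-1}$ if $d_{i-1}$ is odd. The space $K_i$ is spanned by those of $v_{i-1},v_i$ that are defined. Hence, using transposition for the parity in $t$,
$$\Phi_i=\sum_{j=0}^{h_i}\Phi_{ij}\,t^{2(h_i-j)},\qquad h_i=\lfloor d_i/2\rfloor-\lceil d_{i-1}/2\rceil .$$
For an even part, $\Phi_{i0}=(p_{i-1}p_i)^2$.

Similarly $\Psi=p_s^2t^m+\Psi_1t^{m-2}+\cdots$ if $d$ is even. If $d$ is odd, then $\Psi=\Psi_0t^{m-1}+\Psi_1t^{m-3}+\cdots$ with $\Psi_0=(\beta v_s,\beta v_s)=\sigma(v_s,v_s)$.

Let $\mathcal G$ be the following list of semi-invariants:

- $p_i$ for $d_i$ even, $1\le i\le s$;
- $z_i=\sigma(v_i,v_i)$ for $d_i$ odd, $i<s$;
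- $y_i=\sigma(v_{i-1},v_i)$ for $d_{i-1}$ and $d_i$ both odd;
- $\Phi_{ij}$ for $1\le j\le h_i$;
- the *tail generators*, which are absent if $m=0$. They are the coefficients $\Psi_j$ displayed above, with the constant term replaced by $\operatorname{Pf}(B|_{F^\perp})$ when $\dim F^\perp$ is even. If $m=2$ and $d$ is odd, replace $\Psi_0$ by the two isotropic coordinates of $\beta v_s$.

**LEMMA 4.1.** Let $\omega$ be the standard form of rank $2h$ on a space $S$ over a field $k'\supset k$, with kernel $K$. For a symmetric form $\sigma$, the even polynomial $\det(\sigma+t\omega)$ has degree at most $2h$, and its coefficient of $t^{2h}$ is $\det\sigma|_K$. If $\sigma|_K$ is given and has corank at most one, the $h$ *lower coefficients* can be prescribed arbitrarily.

**PROOF.** The first assertion is clear. If $\sigma|_K$ is nondegenerate, take an orthogonal sum and use Kostant's section [K] for $\mathfrak{sp}_{2h}$.

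Otherwise split off the nondegenerate part, so that $K=\langle e\rangle$ and $\sigma(e,e)=0$. Let $f,f'$ be a symplectic pair of basis vectors. Put $\sigma(e,f)=1$, and let $\sigma(e,\cdot)$ vanish on the other basis vectors. The determinant is then minus the one obtained by deleting $e$ and $f$. For the latter the kernel is $\langle f'\rangle$ and $\sigma(f',f')$ is arbitrary. Now use induction on $h$. $\square$

**PROPOSITION 4.2.** The list $\mathcal G$ is algebraically independent, and $Sy(\mathfrak p)[p^{-1}]=k[\mathcal G,p^{-1}]$, where $p=\prod p_i$.

**PROOF.** For $s=0$ this is Chevalley's theorem, so let $s\ge1$. In Theorem 2.1, the simple roots inside part $i$ form $\lfloor a_i/2\rfloor$ classes. The other $s+\lfloor m/2\rfloor$ simple roots are classes by themselves, except that there is one more identification when $d$ is odd and $m\ne2$ is even. This gives the length of $\mathcal G$.

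We verify the other hypothesis of Lemma 2.2. Using the diagonal torus we may assume that all $p_i=1$, and we take $\omega$ standard.

First we show that the tail generators can be prescribed. If $d$ is even, take $\beta=0$ and use Kostant's section for $\mathfrak{so}(W)$. If $d$ is odd, let $\beta$ send $v_s$ to a vector $w$ and the other basis vectors to zero. Then $\Psi$ is the determinant of $Y+t(\ ,\ )$ bordered by $w$. We show by induction on $m$ that a nilpotent $Y$ suffices.

For $m\le2$ take $Y=0$. For $m\ge3$ write $W=\langle e,e'\rangle\perp W'$ with $e,e'$ a hyperbolic pair, and start from data $(w',Y')$ on $W'$. Put $w=e+\frac z2e'$. Extend $Y'$ by $Y(e',\cdot)=0$ and $Y(e,\cdot)=(w',\cdot)$. Then $Y$ is nilpotent. Restriction to $w^\perp$ gives $\Psi=zt^{m-1}-\Psi'$, and the Pfaffian is a fixed nonzero multiple of the previous one. This completes the induction.

It remains to choose $\sigma$. The $z_i$ and $y_i$ are distinct entries of $\sigma$, and the spaces $S_i$ overlap only inside the $K_i$. So Lemma 4.1 lets us prescribe all $\Phi_{ij}$, unless some $K_i$ has dimension 2 and $\sigma|_{K_i}=0$. That forces $z_{i-1}=y_i=0$, a condition of codimension 2. $\square$

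**(ii) Poles along the Pfaffians**

We make the following replacements in $\mathcal G$.

- For each even part, replace $\Phi_{i1}$ by $c_i=\Phi_{i1}/\Phi_{i0}$.
- In the special case, replace $\Phi_{s2}$ by $u=4\Phi_{s2}/\Phi_{s0}$.
- Let $d$ be even. If $m\ge3$, replace $\Psi_1$ by $c_{s+1}=\Psi_1/p_s^2$. If $m=2$, replace the tail generator by $\eta=\operatorname{Pf}(B|_{F^\perp})/p_s$, and put $c_{s+1}=\eta^2$. If $m\le1$, put $c_{s+1}=0$.

**PROPOSITION 4.3.** Let $d_i$ be even, $1\le i\le s$, and let $\nu$ be the pole order along $p_i$. Make the following substitutions in the above coordinates.

1. If part $i$ is even, and either $i=s$ or part $i+1$ is even, replace $c_i$ by $c_i-c_{i+1}$.
2. If $i=s$ and the core is special, also replace $u$ by $u-c_s^2$.

Then $\nu$ is monomial. The substituted coordinates have degree 1, except that $\nu(c_s)=0$ when $i=s$, $m=0$ and $a_s=2$. Among the remaining coordinates $c_j$ and $u$, the degree is 2 for $c_i$ and $c_{i+1}$, it is 2 for $u$ if $i=s-1$, and it is 0 otherwise.

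**PROOF.** We use a line of forms $\omega_\epsilon$ on which $p_i=\epsilon$ and the other $p_j$ are $\pm1$. By the Gram–Schmidt process, the triangular orbit of the form $\omega_0$ given below is dense in $p_i=0$. So pole orders can be computed along this line. Since the diagonal torus scales the $p_j$ independently, it suffices to show that the initial forms of the other coordinates are independent at $\omega_0$.

We use Lemma 4.1 for lower coefficients without further comment. We call an initial form *new* if it depends on a parameter on which those already treated do not depend.

*Case 1: $i<s$.* Put $l=d_i$ and $P=\langle e_{l-1},e_l\rangle$. Change the standard form on $e_{l-1},\dots,e_{l+2}$ to
$$\epsilon\,e_{l-1}^*\wedge e_l^*+e_{l-1}^*\wedge e_{l+1}^*+e_l^*\wedge e_{l+2}^*,$$
omitting the last term if $d=l+1$. At $\epsilon=0$ the $z_j$ and $y_j$ are still distinct entries of $\sigma$; note that $v_{i+1}=\pm e_l$ if $a_{i+1}=1$. The tail generators can be prescribed as before.

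If $a_i\ge2$, then at $\epsilon=0$ the kernel $K_i$ equals $P$ or $P\oplus kv_{i-1}$, according as part $i$ is even or not. So $\Phi_{i1}=\det\sigma|_{K_i}$, and the $\Phi_{ij}$ with $j\ge2$ are lower coefficients. The same holds for part $i+1$, with $v_{i+1}$ in place of $v_{i-1}$.

The determinant on $P$ is new through the entry $\sigma(e_{l-1},e_l)$. The two $3\times3$ determinants are new through $\sigma(v_{i-1},e_l)$ and $\sigma(e_{l-1},v_{i+1})$. This proves the claim unless both parts are even.

If both are even, then $\Phi_{i1}=\Phi_{i+1,1}$ at $\epsilon=0$, so $c_i-c_{i+1}$ has at most a simple pole. Here $\ker\omega_\epsilon$ is constant, so by (1) we may take $\sigma$ independent of $\epsilon$. The space $S_{i+1}$ has the basis $e_{l-1}+\epsilon e_{l+2}$, $e_l-\epsilon e_{l+1}$, $e_{l+3},\dots$ By (2), the derivative of $\Phi_{i+1,1}$ with respect to the entry $\sigma(e_l,e_{l+1})$ is $-2\epsilon\,\sigma(e_{l-1},e_{l-1})+O(\epsilon^2)$. So the residue of $c_i-c_{i+1}$ is new through that entry.

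*Case 2: $i=s$.* Multiply the last term of the standard form by $\epsilon$, and put $P=\langle e_{d-1},e_d\rangle$. By (1),
$$\sigma|_P=\Gamma+\epsilon\tau,\qquad\Gamma=(\beta\cdot,\beta\cdot)|_P .$$
If $L$ preserves $V_{d-2}$ and $\beta$ vanishes on it, then $\tau$ and all other entries of $\sigma$ are arbitrary constants. At $\epsilon=0$ no member of $\mathcal G$ depends on $\tau$. If $a_s=1$, then $z_{s-1}=\Gamma(e_{d-1},e_{d-1})$. If $a_s\ge2$, then at $\epsilon=0$ we have $\Phi_{s1}=\det\sigma|_{K_s}$, with $K_s=P$ or $P\oplus kv_{s-1}$.

(a) *Let $m\ge1$.* For $m\ge2$ we have $\Psi_1=\det\Gamma$ at $\epsilon=0$. Let $\beta P$ be a nondegenerate plane and let $Y$ be supported on its orthogonal complement. Then at $\epsilon=0$ the polynomial $\Psi$ is $\det\Gamma$ times the characteristic polynomial of an arbitrary element of $\mathfrak{so}_{m-2}$, and the Pfaffian factors likewise. So the tail generators and $\Gamma(e_{d-1},e_{d-1})$ are independent. For $m=1$ there is no tail generator and $\Gamma$ has rank one.

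If $a_s\ge2$ and part $s$ is not even, $\Phi_{s1}$ is new through $\sigma(v_{s-1},e_d)$. If part $s$ is even, $p_s^2(c_s-c_{s+1})$ vanishes at $\epsilon=0$. The residue of $c_s-c_{s+1}$ involves $\tau$ through $\operatorname{tr}(\tau\operatorname{adj}\Gamma)$, so it is new.

(b) *Let $m=0$ and let part $s$ not be even.* Then $\Gamma=0$, $a_s\ge3$, and $\sigma|_{K_s}$ has corank one at $\epsilon=0$. So $\Phi_{s1}$ is divisible by $p_s$. The quotient is new through $\tau$, because the vector $\sigma(v_{s-1},\cdot)|_P$ is in general nonzero.

(c) *Let $m=0$ and let part $s$ be even.* If $a_s=2$, then $c_s=\det\tau$, which has no pole and is new. Let $a_s\ge4$. Write $S_s=S'\oplus P$, let $C$ be the off-diagonal block of $\sigma$, and let $J$ be the standard skew matrix of size 2. Expand
$$-C^{\mathsf T}\big((\sigma+t\omega)|_{S'}\big)^{-1}C=\gamma Jt^{-1}+Ht^{-2}+\gamma'Jt^{-3}+\cdots,$$
where the even powers have symmetric coefficients. Taking the Schur complement gives
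$$\Phi_s=\det(\sigma+t\omega)|_{S'}\cdot\Big[(\epsilon t+\gamma t^{-1}+\gamma't^{-3}+\cdots)^2+\det(\epsilon\tau+Ht^{-2}+\cdots)\Big].$$
Hence $c_s=2\gamma/\epsilon+O(1)$ and
$$u-c_s^2=\epsilon^{-1}\big(-4\gamma\det\tau+\text{terms of degree}\le1\text{ in }\tau\big)+O(1).$$
Now let $C$ be supported on a symplectic plane that is orthogonal to the rest of $S'$ for both forms. At $\epsilon=0$ the polynomial $\Phi_s$ is $\gamma^2$ times an arbitrary monic even polynomial of degree $a_s-4$. So $\gamma,\Phi_{s3},\Phi_{s4},\dots$ are independent, and the residue of $u-c_s^2$ is new through $\tau$. $\square$

**(iii) Loops and links**

Choose a root in each tree of the forest of Theorem 3.3, taking $\mathfrak p$ as the root of its own tree. For the $r$-th $\mathfrak{gl}$ summand, let $\vartheta_r$ be the sum of its trace and the traces of all summands below it. As coordinates for the invariants of the $\mathfrak{gl}$ summands we take the $\vartheta_r$ and the coefficients of degree at least 2 of the characteristic polynomials. Write $r\to i$ if a link joins summand $r$ to block $i$ of $\mathfrak p$.

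Adding $\mu(v,\phi)$ at the extra block changes only $Y$. If $d$ is odd, no coordinate changes. If $d$ is even, $\eta$ increases by $\kappa\phi(v)$ for a constant $\kappa$. In that case we add $\kappa\sum\vartheta_r$ to $\eta$, summing over the summands linked to the extra block, and we let $c_{s+1}$ be the square of the new $\eta$.

Finally, for each even part we replace $c_i$ by
$$x_i=(-1)^i\Big(c_i+\sum_{r\to i}\vartheta_r^2\Big),$$
where $c_s-c_{s+1}$ is used in place of $c_s$ for $i=s$. Let $\mathcal X$ be the polynomial algebra in these $x_i$ and, in the special case, $u$.

On $k[x_1,\dots,x_s,u]$ define three kinds of monomial degree functions. In each case the unlisted $x_j$ have degree 0.

| function | coordinates and their degrees |
|---|---|
| $\delta_i$, $1\le i\le s$ | $x_i$ has degree 1; $u$ has degree 2 if $i=s$, else 0 |
| $\nu_i$, $1\le i<s$ | $x_i$ has degree 2; $x_i+x_{i+1}$, replacing $x_{i+1}$, has degree 1; $u$ has degree 2 if $i=s-1$, else 0 |
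| $\rho$ | $x_s$ and $u-x_s^2$ have degree 1 |

Let $\Theta$ be the following family, restricted to $\mathcal X$:

- $\nu_i$ for each $i<s$ with $d_i$ even;
- if part $s$ is even: $\rho$ in the special case, and $\delta_s$ if $m\ge1$;
- one copy of $\delta_i$ for each member of $\mathcal F$ with an end at an even block $i$.

**PROPOSITION 4.4.** $\mathcal R(\mathfrak q^0,\mathcal F)$ is a polynomial ring in finitely many variables over $\mathcal R(\mathcal X;\Theta)$.

**PROOF.** Let $A$ be the polynomial algebra in all the coordinates other than the $p_i$. The last changes of coordinates respect the pole orders in Proposition 4.3, since the $\vartheta_r$ have no poles. So $Sy(\mathfrak q^0)$ is the Rees algebra of $A$ for these pole orders, with the $p_i$ as Rees variables. On $\mathcal X$ the pole orders are the first two items of $\Theta$, or zero.

By 2(ii) it remains to prove the following for each $\mathcal C\in\mathcal F$: the function $\deg_{\mathcal C}$ is monomial in our coordinates, it vanishes on the $p_i$, and on $\mathcal X$ it equals $\delta_i$ if $\mathcal C$ has an end at an even block $i$, and zero otherwise.

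At a $\mathfrak{gl}$ end we have
$$\det(t+X+\lambda v\otimes\phi)=\det(t+X)+\lambda\,\phi(\operatorname{adj}(t+X)v).$$
For regular semisimple $X$, the coefficient of $\lambda$ is an arbitrary polynomial of degree less than the size of $X$, with top coefficient $\phi(v)$. So the coefficients of degree at least 2 have $\deg_{\mathcal C}=1$, and their initial forms are arbitrary for given $\phi(v)$. A loop changes no $\vartheta_r$. A link changes only the $\vartheta_r$ of its lower end, and by construction it leaves $\eta$ unchanged.

Now consider an end at block $i$ of $\mathfrak p$, and take $\omega$ standard. Only $L$ changes, and by (1)
$$\sigma\longmapsto\sigma+\lambda(\phi\otimes\psi+\psi\otimes\phi),\qquad\psi=\omega(\cdot,v).$$
This leaves unchanged the tail generators, all $\sigma(v_j,v_j)$, and $\sigma|_{S_j}$ for $j\ne i$. So nothing changes if $a_i=1$. In general $\Phi_i$ has degree at most 2 in $\lambda$. If $\phi,\psi$ are independent on $S_i$, its coefficient of $\lambda^2$ is a nonzero multiple of $\det(\sigma+t\omega)|_{S^0}$, where $S^0=S_i\cap\ker\phi\cap\ker\psi$.

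Suppose part $i$ is not even and $a_i\ge2$. Let $e',e''$ be the first and last basis vectors of the block. If $d_{i-1}$ is odd, take $v=e'$ and $\phi=\gamma e''^*+\gamma'e'^*$. Otherwise take $v=e'+\gamma'e''$ and $\phi=\gamma e''^*$. In both cases $\gamma\ne0$ is arbitrary and $\gamma'$ gives $\phi(v)$ any desired value. Then $S^0\cap K_i=0$ and $\omega|_{S^0}$ has corank at most one. By Lemma 4.1 the coefficients of $\lambda^2$ in $\Phi_{i1},\dots,\Phi_{ih_i}$ can be prescribed without changing $\sigma|_{K_i}$. If $y_i$ is defined, it has degree 1 and initial form $\pm\gamma$. So the initial forms are independent.

Suppose part $i$ is even, and write $\phi=\omega(\cdot,v')$ on $S_i$. From $c_i=-\frac12\operatorname{tr}\big((\omega^{-1}\sigma)^2\big)$, computed on $S_i$, we get
$$c_i\longmapsto c_i+2\lambda\,\sigma(v,v')-\lambda^2\phi(v)^2 .$$
For a link, the last term cancels against the change in $\vartheta_r^2$. For a loop it vanishes. So $x_i$ has degree 1, and its initial form involves $\sigma(v,v')$.

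For a link, $S^0$ is in general the symplectic complement of $\langle v,v'\rangle$. For a loop with $a_i\ge4$, this plane is in general the kernel of $\omega|_{S^0}$, and the Gram determinant of $\sigma$ on it is independent of $\sigma(v,v')$. In both cases Lemma 4.1 shows that $\Phi_{i2},\dots,\Phi_{ih_i}$ have degree 2, with initial forms independent of one another and of the rest. $\square$

## 5. THE MAIN RESULT

For $1\le i\le j\le s$ put $x_{ij}=x_i+\dots+x_j$.

**PROPOSITION 5.1.** Each nonzero $f\in k[x_1,\dots,x_s]$ is a linear combination of products $g$ of the $x_{ij}$ such that $\theta(g)\le\theta(f)$ for all $\theta\in\{\delta_i,\nu_i\}$. The same holds in $k[x_1,\dots,x_s,u]$, for all $\theta\in\{\delta_i,\nu_i,\rho\}$, if we also allow the factors $u$ and $u-x_{is}x_{js}$.

**PROOF.** We call a product *admissible* if it satisfies the required bounds. The case $s=1$ is clear.

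For the second assertion put $u=\zeta^2$. Extend $\delta_i$ and $\nu_i$ by giving $\zeta$ half the degree of $u$. Extend $\rho$ in two ways $\rho^\pm$, monomial with $x_s$ of degree 1 and $\zeta\mp x_s$ of degree 0. We first prove the assertion in $k[x_1,\dots,x_s,\zeta]$, with the factors $x_{ij}$ ($j<s$), $\zeta$ and $\zeta\pm x_{is}$.

*Step 1: $s=2$.* We may assume $f$ homogeneous of degree $e$.

Without $\zeta$, the numbers $e-\delta_1(f)$, $e-\delta_2(f)$ and $2e-\nu_1(f)$ are the exponents of $x_2$, $x_1$ and $x_1+x_2$ in $f$. Take out these factors and expand the quotient in monomials.

With $\zeta$, the number $e-\delta_2(f)$ is the exponent of $x_1$. The numbers $e-\delta_1(f)$, $2e-\nu_1(f)$ and $e-\rho^\pm(f)$ are the multiplicities of $f$ at the points $(1:0:0)$, $(1:-1:0)$ and $(0:1:\pm1)$ of $\mathbb P^2$. No three of these points are collinear, and the six lines joining them are $x_1$, $\zeta$, $\zeta\pm x_2$, $\zeta\pm x_{12}$. The Cox ring of the quintic del Pezzo surface is generated by its ten exceptional curves [BP]. So a form with given multiplicities at the four points is a combination of products of the six lines having at least these multiplicities. Apply this after taking out the power of $x_1$.

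*Step 2: induction.* Suppose the first assertion holds for $x_1,\dots,x_i$. Adjoin $x'=x_{i+1}$, or $x'=(x_s,\zeta)$ in the last step. Call $\delta_1,\dots,\delta_i,\nu_1,\dots,\nu_{i-1}$ the *old* degree functions, and the others *new*.

Let $M\subset k[x_1,\dots,x_i]$ be the finite dimensional space on which the old degrees are bounded by those of $f$. Then $f\in M[x']$, and $M$ is stable under $\partial/\partial x_i$. Decompose $M$ into Jordan blocks for this operator. Each Jordan block is the image of an injective map $\iota:k[x]_{\le h}\to M$ commuting with differentiation. Write $f=\sum_\iota\iota(f_\iota)$, with $f_\iota\in k[x,x']$ and $\iota$ extended linearly over $k[x']$.

A bound on a new degree is expressed by the vanishing of certain derivatives with constant coefficients in $x_i$ and $x'$. So each $f_\iota$, with $x$ in the role of $x_i$, satisfies the new bounds. By Step 1 it is a combination of products
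$$q=q_0\prod_{l\le h'}(x+\ell_l),\qquad h'\le h,$$
that satisfy these bounds, where $q_0$ and the $\ell_l$ depend only on $x'$.

By induction, $\iota(x^h)$ is a combination of products
$$g=g_0\prod_{l\le h''}x_{j_l,i},\qquad h''\le h,$$
that satisfy the old bounds, where $g_0$ does not involve $x_i$. Thus $\iota$ is the same combination of the maps $\iota_g$ that commute with differentiation and send $x^h$ to $g$. If $h'=h''=h$, then
$$\iota_g(q)=\frac{g_0q_0}{h!}\sum_{\pi\in\mathfrak S_h}\ \prod_l\big(x_{j_l,i}+\ell_{\pi(l)}\big).$$
Indeed, the right side is linear in $\prod(x+\ell_l)$, commutes with translations, and has the correct value when all $\ell_l=0$. Both sides are affine in each $\ell_l$ and in each $x_{j_l,i}-x_i$. Treating these as indeterminates and extracting coefficients, we obtain the case of smaller $h',h''$, with some factors deleted.

Each $x_{j,i}+\ell$ that occurs is an allowed factor, up to sign. It has the old degrees of $x_{j,i}$ and the new degrees of $x+\ell$. All degrees are nonnegative, so the resulting products are admissible.

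*Step 3: descent to $u$.* Let $f$ be even in $\zeta$, so that $\rho^+(f)=\rho^-(f)=\rho(f)$. In an admissible product, pair as many factors $\zeta+x_{is}$ as possible with factors $\zeta-x_{js}$. Expand each pair as
$$(\zeta+x_{is})(\zeta-x_{js})=(u-x_{is}x_{js})+\zeta(x_{is}-x_{js}),$$
and expand each unpaired factor into its two terms. These are decompositions into even and odd parts in $\zeta$, so no $\delta$ or $\nu$ increases. Each term has $\rho^\pm\le1$. The number of pairs, unpaired factors and factors $\zeta$ is the larger of the two degrees $\rho^\pm$ of the product. So all resulting products are admissible. Keep those that are even in $\zeta$. $\square$

Call an even part of the core *free* if it is unmarked and either it is the first part, or it is the last part, equals 2, and $m=0$.

**THEOREM 5.2.** Let $\mathfrak q$ be a biparabolic subalgebra of $\mathfrak{so}_N$. Then $Sz(U(\mathfrak q))\cong Sy(\mathfrak q)$ is finitely generated. If $\mathfrak q$ is crossing, it is a polynomial algebra. Otherwise let $(a_1,\dots,a_s)$ be the core of $\mathfrak q$. Then the following hold.

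1. $Sy(\mathfrak q)$ is a polynomial ring over $\mathcal R(\mathcal X;\Theta)$.
2. $\mathcal R(\mathcal X;\Theta)$ is generated by its Rees variables and the elements $\hat f$, where $f$ runs through those of $x_{ij}$, $u$, $u-x_{is}x_{js}$ that lie in $\mathcal X$.
3. $Sy(\mathfrak q)$ fails to be polynomial if and only if one of the following occurs:
   - **(A)** two adjacent parts are even and neither is free;
   - **(B)** the core is special and $s\ge3$.

**PROOF.** Assertion 1 is Theorem 3.3 combined with Proposition 4.4. In the crossing case $\mathcal X=k$, so $Sy(\mathfrak q\oplus k)$, and hence $Sy(\mathfrak q)$, is polynomial. Assertion 2 follows from Proposition 5.1, because the bound $\delta_j\le0$ excludes the variables $x_j$ that do not belong to $\mathcal X$.

For assertion 3 we apply Lemma 2.3 to $\mathcal X$, with $\deg x_i=1$ and $\deg u=2$.

Suppose neither (A) nor (B) holds. For each pair of adjacent even parts, choose a free one and add its variable to the variable of the other. The variable of the free part has degree zero for every member of $\Theta$ except the $\nu_i$ belonging to that pair. In the special case we have $s\le2$, and we also replace $u$ by $u-x_{1s}^2$. All members of $\Theta$ are monomial in the new coordinates, so $Sy(\mathfrak q)$ is polynomial.

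Suppose (A) holds for parts $i,i+1$, and that $\Theta$ is monomial in some homogeneous coordinates. In the space of linear forms $\sum\lambda_jx_j$, every subspace $\{\theta\le l\}$ is then spanned by part of one fixed basis. We have
$$\{\nu_i\le0\}=\{\lambda_i=\lambda_{i+1}=0\},\qquad\{\nu_i\le1\}=\{\lambda_i=\lambda_{i+1}\}.$$
Since part $i$ is not free, $\Theta$ contains $\theta=\delta_i$ or $\theta=\nu_{i-1}$. In both cases $\{\theta\le0\}+\{\nu_i\le0\}=\{\lambda_i=0\}$. Since part $i+1$ is not free, one of $\delta_{i+1},\nu_{i+1},\rho$ gives $\{\lambda_{i+1}=0\}$ in the same way. Thus three distinct coordinate hyperplanes meet in codimension 2, which is impossible.

Suppose (B) holds and (A) does not. Then part $s-1$ is not even, so the Rees algebra of $k[x_s,u]$ is a tensor factor of $Sy(\mathfrak q)$. Up to scalars, homogeneous coordinates of $k[x_s,u]$ have the form $x_s$, $u+\kappa x_s^2$. The function $\nu_{s-1}$ gives both $x_s$ and $u$ degree 2, so it is monomial only for $\kappa=0$. The function $\rho$ is monomial only for $\kappa=-1$. So this factor is not polynomial. $\square$

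**COROLLARY 5.3.** If $N\le11$, every biparabolic subalgebra of $\mathfrak{so}_N$ has a polynomial semicenter. For any $N$, the same is true of $\mathfrak q_N(a|b)$ when $|a|$ and $|b|$ differ by at most 3.

**PROOF.** The rules preserve the absolute difference of $|a|$ and $|b|$, and both (A) and (B) require $d\ge4$. This proves the second assertion.

For the first, (B) requires $d\ge6$, and so does (A) unless it concerns the first two parts. In that case the first part is marked and $d\ge4$. A mark is created on a part $a_1$ by a step that lowers the rank by $a_1$, and afterwards it moves only to smaller parts. So the original rank is at least $4+2$. $\square$

## 6. EXAMPLES

An asterisk denotes a mark.

**1.** Let $\mathfrak q=\mathfrak q_{13}(2\,|\,4,2)$, of dimension 30. Rule (R1) gives the core $(2^*,2)$ with $m=1$, so (A) holds. Here $\mathcal X=k[x_1,x_2]$ and $\Theta=\{\delta_1,\nu_1,\delta_2\}$, with Rees variables $\Delta,p_1,p_2$. There are no further coordinates. The other generators are
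$$\hat x_1=\Delta p_1^2x_1,\qquad\hat x_2=p_1^2p_2x_2,\qquad\hat x_{12}=\Delta p_1p_2(x_1+x_2).$$
Since the transcendence degree is 5,
$$Sz(U(\mathfrak q))\cong k[\Delta,p_1,p_2,\hat x_1,\hat x_2,\hat x_{12}]\,/\,(p_1\hat x_{12}-p_2\hat x_1-\Delta\hat x_2).$$
This is the coordinate ring of the Plücker quadric.

**2.** The core of $\mathfrak q_{13}(2\,|\,6)$ is $(2,2)$, again with $m=1$, but without a mark. Its semicenter is polynomial. So the parabolic subalgebra reached by Panyushev's reduction does not by itself decide the question.

**3.** For $\mathfrak q_{15}(2,1\,|\,5,2)$, rule (R1) gives $(1\,|\,1,2^*,2)$ and creates a link from a summand $\mathfrak{gl}_1$. Now $x_1=-(c_1+\vartheta_1^2)$. The semicenter is a polynomial ring in one variable over the ring of Example 1.

**4.** For $N\ge13$ the parabolic subalgebra $\mathfrak q_N(2,2,2\,|\,\emptyset)$ satisfies (A). The parabolic subalgebra $\mathfrak q_{12}(1,1,4\,|\,\emptyset)$ satisfies (B). So the bound $N\le11$ in Corollary 5.3 is sharp.

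## 7. THE EXCEPTIONAL LIE ALGEBRAS

Let $\mathfrak g$ have type $F_4$, $E_6$, $E_7$ or $E_8$. The highest coroot $h$ defines a grading of $\mathfrak g$ with $\mathfrak g_2=kz$ and $\mathfrak g_0=\mathfrak g'\oplus kh$, where $\mathfrak g'$ has type $C_3$, $A_5$, $D_6$ or $E_7$ respectively. A parabolic subalgebra $\mathfrak p'\subset\mathfrak g'$ defines the parabolic subalgebra $\mathfrak p=\mathfrak p'\oplus kh\oplus\mathfrak g_1\oplus kz$ of $\mathfrak g$.

We recall the Heisenberg reduction (cf. [PPY], [Y]). Consider a point of $\mathfrak p^*$ with components $X\in\mathfrak p'^*$, $v\in\mathfrak g_1^*$ and $z\ne0$. Under the Heisenberg group it is conjugate to a unique point vanishing on $kh\oplus\mathfrak g_1$. The $\mathfrak p'^*$-component of that point is $X+\mu(v)/z$, where $\mu:\mathfrak g_1^*\to\mathfrak g'^*$ is the quadratic moment map. Therefore
$$Sy(\mathfrak p)\cong\mathcal R(Sy(\mathfrak p');\deg_{\mathcal C}),\tag{3}$$
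where $\mathcal C$ is the image of $\mu$ and $z$ is the Rees variable.

**PROPOSITION 7.1.** The semicenter is not polynomial for the parabolic subalgebra of $F_4$ with $\pi'=\{\alpha_2,\alpha_3\}$, nor for that of $E_6$ with $\pi'=\{\alpha_3,\alpha_4,\alpha_5\}$ (Bourbaki's numbering).

**PROOF.** Here $\mathfrak g'$ is $\mathfrak{sp}_6$ or $\mathfrak{sl}_6$, and $\mathfrak p'$ is the normalizer of the line through a highest root vector $\ell\otimes\phi$. The coefficients of
$$\phi(\operatorname{adj}(t+X)\ell)=p\,(t^4+c_1t^3+c_2t^2+c_3t+c_4)$$
are semi-invariants of $\mathfrak p'$, with $c_1=c_3=0$ for $\mathfrak{sp}_6$. Up to sign, this polynomial is the determinant of $t+X:\ker\phi\to k^6/k\ell$. Its coefficients can be prescribed arbitrarily, by Lemma 4.1 for $\mathfrak{sp}_6$ and by a companion matrix for $\mathfrak{sl}_6$. By Theorem 2.1 and Lemma 2.2 they generate $Sy(\mathfrak p')$ freely, as is also known from [PPY].

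So $Sy(\mathfrak p')=\mathcal R(k[c];\nu)$, where $\nu$ is the total degree in the $c_j$. By (3), after rescaling by weights as in Lemma 3.1, $Sy(\mathfrak p)\cong\mathcal R(k[c];\nu,\nu')$ with $\nu'=\deg_{\mathcal C}$.

Grade $k[c]$ by $\deg c_j=j$. Suppose $\nu$ is monomial in homogeneous coordinates $f_j$ of degree $j$. Since $f_j$ occurs in $c_j$, we get $\nu(f_j)\le1$, so $f_j$ is a multiple of $c_j$. By Lemma 2.3 it suffices to show that $\nu'$ is not monomial in the $c_j$.

We have $\mathfrak g_1^*\subset\Lambda^3k^6$, and a general element is conjugate to a multiple of $e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6$. Its image under $\mu$ commutes with its stabilizer, so it is a multiple of $\operatorname{diag}(1,1,1,-1,-1,-1)$. Thus a general $J\in\mathcal C$ has trace zero and satisfies $J^2=\kappa\ne0$. Then $\operatorname{adj}(t+J)=(t^2-\kappa)^2(t-J)$, so $c_2(J)=-2\kappa$ and $c_4(J)=\kappa^2$. It follows that $\nu'(c_2^2)=\nu'(c_4)=4$, while $\nu'(4c_4-c_2^2)<4$. $\square$

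**THEOREM 7.2.** All biparabolic subalgebras of a simple Lie algebra $\mathfrak g$ have a polynomial semicenter if and only if $\mathfrak g$ has type
$$A_n,\quad C_n,\quad B_3,\quad B_4,\quad B_5,\quad D_4,\quad D_5\quad\text{or}\quad G_2.$$

**PROOF.** Types $A$ and $C$, including $B_2=C_2$ and $D_3=A_3$, are covered by [J]. Types $B$ and $D$ are settled by Corollary 5.3 and Example 4, and types $F_4$ and $E_6$ by Proposition 7.1.

By (3), $Sy(\mathfrak p)[z^{-1}]\cong Sy(\mathfrak p')[z^{\pm1}]$, so polynomiality for $\mathfrak p$ implies polynomiality for $\mathfrak p'$. Hence the counterexample in $D_6$ gives one in $E_7$. Type $E_8$ is covered by [Y].

A proper biparabolic subalgebra of $G_2$ is a biparabolic subalgebra of a Levi subalgebra $\mathfrak{gl}_2$, a Frobenius Lie algebra, or a maximal parabolic subalgebra $\mathfrak p$. The first two cases are covered by [J] and [O1, Theorem 2.3]. In the last case $Sy(\mathfrak p)$ is the Poisson center of $[\mathfrak p,\mathfrak p]$ [FL, Section 2]. This Lie algebra is nonsolvable and indecomposable of dimension 8, so its Poisson center is polynomial by [O2, Theorem 53]. $\square$
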